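\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Ot}{\widetilde{\mathrm{O}}}
\newcommand{\OG}{\mathrm{OG6}}
\newcommand{\Kum}{\mathrm{Kum}}

\begin{document}

\title[Unirational moduli of hyperk\"ahler manifolds]{The unirationality of some moduli spaces of O'Grady sixfolds and generalized Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

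\begin{abstract}
We show that $112$ moduli spaces of polarized hyperk\"ahler manifolds of OG6 type and of generalized Kummer type are unirational, among them all those shown to be uniruled by Barros, Beri, Flapan and Williams. The method also applies to moduli spaces of Kummer surfaces.
\end{abstract}

\maketitle

\section{Introduction}

By the Torelli theorem of Verbitsky \cite{Ve}, the moduli spaces of polarized hyperk\"ahler manifolds are birational to orthogonal modular varieties. Several of them are known to be unirational for the $K3^{[n]}$ type, where projective models are available. For the OG6 type and the generalized Kummer type, Barros-Beri-Flapan-Williams \cite{BBFW} raised the problem of finding unirational parametrizations in low degree, and proved the weaker property of uniruledness for sixty-five spaces. The purpose of this paper is to show that these sixty-five spaces, and forty-seven others, are unirational. We first fix the notation.

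Let $X$ be a hyperk\"ahler manifold with a primitive ample class $\xi$. The \textit{degree} of $\xi$ is its Beauville-Bogomolov norm $2d$, and its \textit{divisibility} is the positive generator $\gamma$ of $(\xi,H^2(X,\Z))$. We write $\mathcal{M}^{\gamma}_{\OG,2d}$ for the coarse moduli space of such pairs when $X$ is a deformation of O'Grady's sixfold, and $\mathcal{M}^{\gamma}_{\Kum_n,2d}$ when $X$ is a deformation of a generalized Kummer variety of dimension $2n\geq4$. These spaces have dimension $5$ and $4$ respectively. For the OG6 type one has $\gamma\leq2$, and $\gamma=2$ occurs exactly when $d\equiv2,3 \bmod 4$. For the Kummer type in degree $2$ one also has $\gamma\leq 2$, and $\gamma=2$ occurs exactly when $n\equiv2\bmod4$.

\begin{theorem}\label{main}
The following moduli spaces are unirational whenever they are non-empty:
\begin{enumerate}
\item $\mathcal{M}^{1}_{\OG,2d}$ for $d\leq27$, $d\ne25$;
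\item $\mathcal{M}^{2}_{\OG,2d}$ for $d\leq63$;
\item $\mathcal{M}^{1}_{\Kum_n,2}$ for $n\leq31$;
\item $\mathcal{M}^{2}_{\Kum_n,2}$ for $n\leq94$.
\end{enumerate}
\end{theorem}

In these four series, uniruledness was proved in \cite{BBFW}, using Eisenstein series, for (1) $d\leq12$; (2) $d\leq35$ and $d=39,42,47,50$; (3) $n\leq15$ and $n=17,20$; (4) $n\leq42$ and $n=50,58,66,74$. Unirationality was known in a few of the smallest cases, where the ring of modular forms has been determined. For instance, it is noted in \cite{BBFW} that work of Wang and Williams gives the rationality of $\mathcal{M}^2_{\Kum_2,2}$ and the unirationality of $\mathcal{M}^1_{\OG,2}$ and $\mathcal{M}^2_{\OG,6}$. Giovenzana-Rojas-Song \cite{GRS} recently constructed a locally complete family for $\mathcal{M}^2_{\Kum_2,2}$. Our parametrizations pass through periods, and do not provide equations for the hyperk\"ahler manifolds themselves.

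The spaces in Theorem \ref{main} are dominated by the modular varieties $\F_r(d,a)$ of certain lattices of signature $(2,r+3)$ with $r=1,2$. We study these as moduli of $K3$ surfaces, in the following steps.
\begin{enumerate}
\item To a decomposition of $-2K_Y$ into nef classes, where $Y$ is a toric del Pezzo surface, attach a family of elliptic $K3$ surfaces. It dominates a modular variety $\F(T_w)$.
\item Prove that \textit{every} Heegner divisor of $\F(T_w)$ whose norm lies in a certain interval is unirational. The interval always contains $(3/4,2]$.
\item Realize $\F_r(d,a)$ as such a Heegner divisor. This amounts to solving a quadratic congruence.
\item Reach the remaining small values of $d$ by the finite morphisms attached to sublattices of finite index, as in Ma \cite{Ma}.
\end{enumerate}

Divisors in moduli spaces of elliptic $K3$ surfaces have been parametrized by imposing an extra section or curve by Elkies-Kumar \cite{EK} and by Fortuna-Hoff-Mezzedimi \cite{FHM}, with a separate construction for each discriminant. The point of step (2), which is Theorem \ref{Heegner}, is that the extra section need not be found. A bound for a covering radius shows that it has a translate of small degree, and the equations for a section of small degree are binomial and can be solved uniformly.

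The case $r=0$ has another application. Let $\mathcal{A}_t^{\ast}$ be the moduli space of Kummer surfaces associated to $(1,t)$-polarized abelian surfaces, in the sense of Gritsenko-Hulek \cite{GH1}.

\begin{theorem}\label{by-product}
The space $\mathcal{A}_t^{\ast}$ is unirational for
\[ t=13,\ 17,\ 19,\ 21,\ 23,\ 29,\ 31,\ 37,\ 41,\ 47. \]
\end{theorem}

Uniruledness was proved for $t=21$ by Gritsenko-Hulek \cite{GH2} and for $t=13$ by Barros \cite{Ba}. For all these $t$, the moduli space of the abelian surfaces is not unirational, by Gritsenko \cite{Gr}.

Section \ref{sec: prelim} collects facts on lattices, modular varieties and toric surfaces. The elliptic $K3$ surfaces are constructed in Section \ref{sec: K3}, and their Heegner divisors are studied in Section \ref{sec: Heegner}. Sections \ref{sec: r=0}, \ref{sec: r=1} and \ref{sec: r=2} treat the varieties $\F_r(d,a)$, and Theorem \ref{by-product} is proved in the first of them. Theorem \ref{main} is deduced in Section \ref{sec: HK}. The ground field is $\C$.


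\section{Preliminaries}\label{sec: prelim}

\subsection{Lattices}

We write $U$ for the hyperbolic plane, $\langle a_1,\dots,a_m\rangle$ for a diagonal form, $T^{\vee}$ for the dual of a lattice $T$, and $T(c)$ for $T$ with the form multiplied by $c$.

For $0\leq r\leq2$ and $d\geq1$, let $J_r(d,0)=\langle2\rangle^r\oplus\langle2d\rangle$, with orthogonal basis $e_1,\dots,e_r,v$. If $1\leq a\leq r$ and $d\equiv-a\bmod4$, let $J_r(d,a)$ be the even overlattice obtained by adding $\frac12(v+e_1+\dots+e_a)$. We put
\[ T_r(d,a)=U^2\oplus J_r(d,a)(-1). \]

\begin{proposition}[{\cite[Corollary 1.13.3]{Ni}, \cite[91:2]{OM}}]\label{genus}
Let $T$, $T'$ be even lattices which are isometric over $\Q$, and suppose that $T'$ contains $U$. If they are isometric over every $\Z_p$, then $T\simeq T'$. They are isometric over $\Z_p$ if neither has an even overlattice of index $p$.
\end{proposition}

\subsection{Modular varieties and Heegner divisors}

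Let $T$ be an even lattice of signature $(2,m)$ and $\Omega_T^+$ a component of its period domain. Let $\Ot(T)^+$ be the group of isometries which preserve $\Omega_T^+$ and act trivially on $T^{\vee}/T$. We put
\[ \F(T)=\Ot(T)^+\backslash\Omega_T^+,\qquad \F_r(d,a)=\F(T_r(d,a)). \]

\begin{proposition}[{\cite[Proposition 2.3]{Ma}}]\label{isogeny}
An inclusion $T'\subset T$ of finite index induces a finite surjective morphism $\F(T')\to\F(T)$.
\end{proposition}

Thus $\F_r(4d,0)$ dominates $\F_r(d,0)$, which in turn dominates $\F_r(d,a)$.

For a primitive vector $\lambda\in T^{\vee}$ with $(\lambda,\lambda)=-\eta<0$, the image of $\lambda^{\perp}\cap\Omega_T^+$ is an irreducible $\Q$-Cartier divisor $H_{\lambda}\subset\F(T)$. We call it a \textit{Heegner divisor of norm} $\eta$.

\begin{lemma}\label{stabilizer}
Suppose that $2\eta\notin\Z$, or that $\eta=2$ and $T$ has no even overlattice of index $2$. Then there is a dominant rational map from $H_{\lambda}$ to $\F(\lambda^{\perp}\cap T)$.
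\end{lemma}

\begin{proof}
Put $T'=\lambda^{\perp}\cap T$. The divisor $H_\lambda$ is birational to the quotient of $\Omega_{T'}^+$ by the group of $g\in\Ot(T)^+$ with $g\lambda=\pm\lambda$. It suffices to see that such $g$ restricts to an element of $\Ot(T')^+$. If $g\lambda=\lambda$, then $gx-x\in T'$ for all $x\in T^{\vee}$, and the claim follows because $T^{\vee}$ projects onto $(T')^{\vee}$. If $g\lambda=-\lambda$, then $2\lambda\in T$ and so $2\eta\in\Z$. By our assumption $\lambda$ is then a $(-2)$-vector of $T$. Composing $g$ with the reflection in $\lambda$, we return to the first case.
\end{proof}

\subsection{Toric del Pezzo surfaces}

For $4\leq\nu\leq6$, let $Y$ be the blow-up of $\proj^2$ at $\nu-3$ coordinate points. Let $D_j$, $j\in\Z/\nu$, be its boundary curves in cyclic order, and $m_j\in\Z^2$ the generators of the corresponding rays. Let $h$ be the class of a line and $f_1,\dots,f_{\nu-3}$ the classes of the lines through the centers. When $\nu=6$ we also have the class $h'=-K_Y-h$. These classes generate the monoid of nef classes, and we call them the \textit{generators}. One has
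\[ h^2=h'^2=h\cdot f_a=h'\cdot f_a=f_a\cdot f_b=1\ \ (a\ne b),\qquad f_a^2=0,\qquad h\cdot h'=2. \]
The class $-K_Y$ equals $2h+f_1$, $h+f_1+f_2$, $f_1+f_2+f_3$ for $\nu=4,5,6$ respectively.

Let $\Pi$ be the polygon with vertices $m_j$. Its only other lattice point is $0$. The primitive inner normal $n_j$ of the edge $[m_j,m_{j+1}]$ satisfies
\begin{equation}\label{normals}
\langle n_j,m_j\rangle=\langle n_j,m_{j+1}\rangle=-1,\qquad \langle n_j,m_l\rangle\geq0\ \ (l\ne j,j+1).
\end{equation}


\section{Elliptic $K3$ surfaces}\label{sec: K3}

Throughout Sections \ref{sec: K3} and \ref{sec: Heegner} we fix a decomposition $w=(w_1,\dots,w_k)$ of $-2K_Y$ into a sum of nef classes such that \textit{each $w_i$ is either big or one of the $f_a$, and at least one $w_i$ is big}. We put $N_i=-K_Y\cdot w_i$, so that $\sum N_i=24-2\nu$.

\subsection{Construction}

Choose divisors $\sum_jb_{ij}D_j$ of class $w_i$ with $b_{ij}\in\Z$ and $\sum_ib_{ij}=2$. The lattice polygon
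\[ P_i=\{v\in\R^2 \mid b_{ij}+\langle v,m_j\rangle\geq0\ \text{for all } j\} \]
has a $j$-th edge $[p_{i,j-1},p_{ij}]$ of lattice length $w_i\cdot D_j$, possibly zero. It is a unit segment if $w_i=f_a$. If $w_i$ is big, two adjacent edges cannot both have length zero, by the Hodge index theorem.

Let $\U$ be the space of tuples $u=(\ell_1,\dots,\ell_k,c_1,\dots,c_{\nu},q)$, where the $\ell_i$ are non-zero linear forms on $\proj^1$, $c_j\in\C^{\times}$, and $q$ is a quadratic form on $\proj^1$. Let $t_i$ be the zero of $\ell_i$. To $u$ we associate the Laurent polynomial in $x=(x_1,x_2)$
\begin{equation}\label{equation}
\phi_u=q+\sum_ju_jx^{m_j},\qquad u_j=c_j\prod_i\ell_i^{\,b_{ij}}.
\end{equation}
This is a base change of the family of curves attached to the reflexive polygon $\Pi$ in mirror symmetry (cf.\ \cite{Bat}). It defines a curve $E_u$ of arithmetic genus one over $\C(\proj^1)$ in the toric surface of $\Pi$. The curve meets each boundary divisor transversally at one point $S_j$, and
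\begin{equation}\label{divisor}
\operatorname{div}(x^m)=\sum_j\langle n_j,m\rangle S_j .
\end{equation}

\begin{proposition}\label{construction}
There is a dense open set $\U^{\circ}\subset\U$ such that every irreducible component of $\U\setminus\U^{\circ}$ is unirational, and such that the following holds for $u\in\U^{\circ}$. The curve $E_u$ is the generic fiber of an elliptic $K3$ surface $X_u$, on which the $S_j$ are disjoint sections. The reducible fibers are those over the $t_i$, and have type $I_{N_i}$. The components over $t_i$ are indexed by the lattice points $v$ of $\partial P_i$. The function $x^m$ has order $\langle v,m\rangle$ along the component $v$, and $S_j$ meets the component $p_{ij}$.
\end{proposition}

\begin{proof}
We first remove the rational hypersurfaces $t_i=t_{i'}$ and $q(t_i)=0$. Over $\proj^1\setminus\{t_1,\dots,t_k\}$ we take the closure of $\{\phi_u=0\}$ in the product with the toric surface of $\Pi$. It is smooth along the disjoint sections $S_j$.

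A singularity at a given point of the torus imposes four independent linear conditions on $(c,q)$. Hence the parameters with such a singularity form a unirational set of positive codimension. Next, a factorization of a polynomial with Newton polygon $\Pi$ gives a Minkowski decomposition $\Pi=\Pi'+\Pi''$. The two summands have primitive edges and no interior lattice points, so they have $\nu$ lattice points in total. Thus the reducible polynomials form finitely many unirational sets of codimension at least $2$ in $\C^{\nu+1}$. At a given point $t\ne t_i$, the coefficients of $\phi_u$ depend linearly and surjectively on $(c,q)$. So the parameters with a reducible or non-reduced fiber over some $t\ne t_i$ form finitely many unirational sets of positive codimension. We remove the closures of all these sets.

Now let $t$ be a local coordinate at $t_i$. As $w_i$ is nef, the heights $b_{ij}$ at $m_j$ and $0$ at $0$ define a convex function on $\Pi$. The tropical curve of $\phi_u$ is therefore the union of $\partial P_i$ and the rays $p_{ij}+\R_{\geq0}n_j$. The cones over these rays and over the unit segments of $\partial P_i$ form a unimodular fan with generators $(v,1)$ and $(n_j,0)$. The closure of $\{\phi_u=0\}$ in the corresponding toric threefold is proper over the $t$-disc.

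If $w_i$ is big, the initial form of $\phi_u$ is a binomial along each edge and ray. At a vertex its Newton polygon is a unimodular triangle or a unit parallelogram. In the latter case we require that it does not factor. If $w_i=f_a$, the initial forms are, in suitable coordinates, a quadratic polynomial $A(x_1)$ along $P_i$, and $A(x_1)+x_2B(x_1)$ at its ends, where $B$ is a monomial times a polynomial of degree $\leq1$. We require that $A$ has distinct roots, none of which is a root of $B$. The failure of each requirement is an equation which can be solved rationally for $q(t_i)$ or for some $c_j$. We remove these rational hypersurfaces, and call the rest $\U^{\circ}$.

For $u\in\U^{\circ}$ the surface is transverse to all torus orbits. Hence it is smooth, its fiber over $t_i$ is a reduced cycle of smooth rational curves as described, and the $S_j$, being cut out by the divisors $(n_j,0)$, are disjoint. The residue of $\phi_u^{-1}\,d\log x_1\wedge d\log x_2\wedge dt$ is a nowhere vanishing $2$-form, since $\phi_u$ has degree $2$ on $\proj^1$, order $0$ along $(v,1)$, and order $-1$ along $(n_j,0)$. As there are singular fibers, $X_u$ is a $K3$ surface.
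\end{proof}

\subsection{The N\'eron-Severi lattice}

We refer to \cite{SS} for elliptic surfaces and the height pairing. Let $F$ be the fiber class, and let $M\subset NS(X_u)$ be generated by the $S_j$ and the fiber components. Then $M\simeq U\oplus W(-1)$, where $W=(F^{\perp}/\Z F)(-1)$ is positive definite. The fiber components generate a root lattice $R=\bigoplus A_{N_i-1}$ in $W$. We define a quadratic form on $\Z^k/\Z(1,\dots,1)$ by
\[ L(\alpha)=2\sum_iN_i\alpha_i^2-\Bigl(\sum_i\alpha_iw_i\Bigr)^2=\sum_{i<i'}(w_i\cdot w_{i'})(\alpha_i-\alpha_{i'})^2. \]
It is positive definite because some $w_i$ is big.

\begin{lemma}\label{frame}
The assignment $S_j-S_{j-1}\mapsto D_j$ identifies $W/R$ with $\Pic Y/\Z K_Y$. The height of $z\in W/R$, that is, the norm of its projection to $R^{\perp}$, is
\begin{equation}\label{height}
\hgt(z)=-2z^2+\sum_i\frac{(w_i\cdot z)^2}{N_i}.
\end{equation}
The lattice $M$ has rank $23-\nu-k$, and $|\det M|$ equals $\Delta:=2^{\nu-1-k}\det L$.
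\end{lemma}

\begin{proof}
Let $A=\Pic Y(-2)\oplus\bigoplus_i\Z^{N_i}$, where $\Z^{N_i}$ has an orthonormal basis indexed by the nodes of the fiber over $t_i$. Let $\beta_i\in A\otimes\Z[\frac12]$ be the sum of $w_i/2$ and the vector $(1,\dots,1)$ of $\Z^{N_i}$. The Gram matrix of the $\beta_i$ is that of $L/2$. Their orthogonal complement $\widetilde W\subset A$ consists of the $(z,y_1,\dots,y_k)$ such that the entries of $y_i$ add up to $w_i\cdot z$. Its radical is spanned by $\beta=\sum\beta_i$, whose first component is $-K_Y$.

To a fiber component we assign the difference of its two nodes. To $S_j-S_{j-1}$ we assign $(D_j,y_1,\dots,y_k)$, where $y_i$ is the sum of the $w_i\cdot D_j$ nodes lying between $S_{j-1}$ and $S_j$. These vectors generate $\widetilde W$. Since $\sum_iw_i\cdot D_j=4+2D_j^2$, they have the same Gram matrix as the corresponding generators of $W$. Hence $W\simeq\widetilde W/\Z\beta$. This gives everything except the determinant.

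Consider the form
\[ -2z^2+2\sum_i\alpha_i(w_i\cdot z)-\sum_iN_i\alpha_i^2 \]
on $(\Pic Y\oplus\Z^k)/\Z(-K_Y,1,\dots,1)$. Completing the square in $\alpha$, we see that its determinant is $\pm\prod N_i\cdot\det(\hgt)=\pm\det W$. Completing the square in $z$, we write it as $-2(z-\frac12\sum\alpha_iw_i)^2-\frac12L(\alpha)$, which has determinant $\pm2^{\nu-2}2^{1-k}\det L$.
\end{proof}

We shall need two numerical bounds for the height. By the Cauchy-Schwarz inequality, the form \eqref{height} can only increase when the $w_i$ are split into generators. After such a splitting it is given by the following table. In the last three rows $h$ is orthogonal to the $f_a$, which span a hexagonal lattice.
\begin{equation}\label{table of heights}
\begin{array}{c|l|c|c|c}
\nu & \text{generators with multiplicity} & \hgt(f_a) & \hgt(h) & (\text{covering radius})^2\\ \hline
4 & 4h+2f_1 & 4/3 & 1/3 & 1/12\\
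5 & 2h+2f_1+2f_2 & 5/3 & 2/3 & 25/54\\
6 & 2h+2h' & 4/3 & 4/3 & 7/9\\
6 & h+h'+f_1+f_2+f_3 & 5/3 & 7/6 & 61/72\\
6 & 2f_1+2f_2+2f_3 & 2 & 1 & 11/12
\end{array}
\end{equation}
The last column is thus an upper bound for the squared covering radius of $W/R$. Up to sign, each $S_j-S_l$ with $j\ne l$ is represented in $W/R$ by a generator or by a $(-1)$-curve. The latter has height at most $2+\frac12+\frac12$. Therefore
\begin{equation}\label{mu}
\mu:=\tfrac14\max_{j,l}\hgt(S_j-S_l)\leq\tfrac34 .
\end{equation}

\subsection{Sections of small degree}

Let $u\in\U^{\circ}$ and let $Q$ be a section of $X_u$ whose class is not in $M$. We put
\[ \varepsilon_j=Q\cdot S_j\geq0,\qquad \deg Q=\sum_j\varepsilon_j, \]
and denote by $-\eta(Q)$ the self-intersection of the projection of $Q$ to $M^{\perp}\otimes\Q$. A \textit{translate} of $Q$ is a section congruent to $Q$ modulo $M$. Put
\[ \rho_4=25/12,\qquad\rho_5=2.21,\qquad\rho_6=83/36. \]

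\begin{lemma}\label{degree bound}
Some translate of $Q$ has degree at most $\frac{\nu}{2}(\eta(Q)+\rho_{\nu}-2)-1$.
\end{lemma}

\begin{proof}
For a class $D$ with $D\cdot F=0$ we write $|D|^2=-D^2$. Let $\bar S=\frac1\nu\sum S_j$. Since $|S_j-S_l|^2=4$ for $j\neq l$ and $|Q-S_j|^2=4+2\varepsilon_j$, averaging over $j$ gives
\[ \deg Q=\tfrac{\nu}{2}\bigl(|Q-\bar S|^2-2\bigr)-1. \]
We decompose $Q-\bar S$ into its components in $M^{\perp}\otimes\Q$, in $(W/R)\otimes\Q$, and in the $A_{N_i-1}\otimes\Q$. The first has norm $\eta(Q)$. After a translation, the norm of the second is bounded by the last column of \eqref{table of heights}.

The component in $A_{N_i-1}\otimes\Q$ is a function of mean zero on the nodes of the $i$-th fiber. As we go around the fiber, it increases by $1/\nu$ at each $S_j$ and drops by $1$ at $Q$. Suppose that the component met by $Q$ lies on the $j$-th edge of $P_i$. Up to an additive constant, the function is then $s/\nu$ on the $(j+s)$-th edge for $0<s<\nu$, and $0$ or $1$ on the $j$-th edge. So its norm is at most
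\[ e(w_i):=\max_j\sum_{s=0}^{\nu-1}\Bigl(\frac s\nu-\frac12\Bigr)^2(w_i\cdot D_{j+s}). \]
The function $e$ is subadditive, and
\[ (e(f_a),e(h))=(\tfrac14,\tfrac38),\quad(\tfrac{13}{50},\tfrac7{20}),\quad(\tfrac14,\tfrac{11}{36}) \]
for $\nu=4,5,6$ respectively. For $\nu=6$ we also have $e(h')=\frac{11}{36}$ and $e(f_a+f_b)=\frac7{18}$ when $a\ne b$. In the last row of \eqref{table of heights}, a big $w_i$ contains two different $f_a$. Hence $\sum e(w_i)$ is at most $2$, $\frac{87}{50}$, $\frac{11}9$, $\frac{49}{36}$, $\frac{25}{18}$ in the five rows. Adding the last column, we obtain $|Q-\bar S|^2\leq\eta(Q)+\rho_{\nu}$.
\end{proof}

\begin{lemma}\label{reduction}
Suppose that $Q$ has minimal degree among its translates and that $\deg Q\leq\nu$. Then one of the following holds.

$({\rm i})$ Some $\varepsilon_j$ is $0$, at most one is $2$, and none is larger than $2$.

$({\rm ii})$ All $\varepsilon_j$ are equal to $1$.
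\end{lemma}

\begin{proof}
Let $D\in Q+M$ satisfy $D^2=-2$ and $D\cdot F=1$. By Riemann-Roch, $D$ is the sum of a translate of $Q$ and an effective vertical divisor. Hence $\sum_jD\cdot S_j\geq\deg Q$. If equality holds, the vertical divisor meets no $S_j$, so that
\begin{equation}\label{nonneg}
D\cdot C\geq0\quad\text{for every fiber component $C$ meeting some $S_j$.}
\end{equation}
For $j\ne l$ we may take $D=Q-S_j+S_l-(\varepsilon_l-\varepsilon_j-2)F$. This gives $\varepsilon_l-\varepsilon_j\leq2$. If (ii) fails, some $\varepsilon_j$ vanishes, and so all are at most $2$.

Suppose that $\varepsilon_l=\varepsilon_{l'}=2$ with $l\ne l'$. As $\deg Q\leq\nu$, we have $\varepsilon_j=\varepsilon_{j'}=0$ for some $j\ne j'$. Consider a fiber for which $w_i$ is big, so that no component meets three of the sections $S_1,\dots,S_\nu$. Let $C$ be the component met by $S_j$. We apply \eqref{nonneg} to $Q-S_j+S_l$ and $Q-S_j+S_{l'}$. Since $S_l$ and $S_{l'}$ cannot both meet $C$, we see that $Q$ meets $C$. For the same reason $Q$ meets the component of $S_{j'}$, which is therefore $C$. Now \eqref{nonneg} for $Q-S_j-S_{j'}+S_l+S_{l'}$ shows that $S_l$ or $S_{l'}$ meets $C$ too. This is a contradiction.
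\end{proof}

\subsection{The period map}

Let $T_w$ be the orthogonal complement of $M$ in $H^2(X_u,\Z)$. Its signature is $(2,\nu+k-3)$. The generators of $M$ are labelled consistently over $\U^{\circ}$, so the monodromy on $T_w$ lies in $\Ot(T_w)^+$. We obtain a period map $\Per\colon\U^{\circ}\to\F(T_w)$, which is algebraic by Borel's theorem \cite{Bo}.

\begin{proposition}\label{period}
The map $\Per$ is dominant, and $NS(X_u)=M$ for very general $u$. One has $|\det T_w|=\Delta$. Over $\Q$, and over $\Z_p$ for odd $p$, the lattice $T_w$ is isometric to $U^2\oplus V_w(-1)$, where $V_w=\langle2\rangle^{\nu-4}\oplus L(2)$.
\end{proposition}

\begin{proof}
A $K3$ surface has countably many elliptic fibrations and sections. By \eqref{divisor}, the fibration and the $S_j$ determine $x_1$, $x_2$ and $\phi_u$ up to factors in $\C(\proj^1)^{\times}$. Once the $t_i$ are labelled, the shape of the $u_j$ forces these factors to be constant. Thus the period determines $u$ up to countably many choices, the action of $\mathrm{PGL}_2$, and the rescalings of $\ell_1,\dots,\ell_k,x_1,x_2,\phi_u$. The image of $\Per$ therefore has dimension $(2k+\nu+3)-(k+6)=\nu+k-3$, and $\Per$ is dominant.

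It follows that $M$ has finite index in $NS(X_u)$ for very general $u$. If the index were not $1$, there would be a section $Q\notin M$ with $\eta(Q)=0$. Since $\rho_{\nu}<2+2/\nu$, Lemma \ref{degree bound} would give a translate of negative degree, which is impossible. Hence $M$ is primitive and $|\det T_w|=\Delta$.

In the notation of the proof of Lemma \ref{frame}, the lattice $\beta^{\perp}/\beta$ is unimodular over $\Z[\frac12]$, and $W$ and $L(\frac12)\simeq L(2)$ are orthogonal complements of each other in it. Hence $T_w$ and $L(-2)$ have the same discriminant form at odd primes. In the Witt group of $\Q$ we have $2\langle1\rangle=2\langle2\rangle$, and so
\[ W+L(2)=A=(\nu-4)\langle2\rangle+(24-2\nu)\langle1\rangle=16\langle1\rangle-(\nu-4)\langle2\rangle. \]
Therefore $T_w=W-16\langle1\rangle=-V_w$ in the Witt group, which gives the isometry over $\Q$. For odd $p$, a $\Z_p$-lattice is determined by its rank, determinant and discriminant form.
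\end{proof}

We next extend $\Per$. The polygon $\Pi$ is contained in the Newton triangle of plane cubics, with the same interior point. So $\phi_u$ may be regarded as a ternary cubic. Its classical invariants of degree $4$ and $6$ give a Weierstrass equation $y^2=z^3+G_2z+G_3$, which defines the Jacobian of $E_u$ whenever $E_u$ is smooth (\cite{AKM}). By torus invariance, the monomials $q^{\kappa_0}\prod u_j^{\kappa_j}$ occurring in $G_2$ and $G_3$ satisfy $\sum\kappa_jm_j=0$. The exponent of $\ell_i$ in such a monomial is $\sum\kappa_j(b_{ij}+\langle v,m_j\rangle)$ for any $v\in P_i$, and this is non-negative. Hence $G_2$ and $G_3$ are binary forms of degree $8$ and $12$ which depend regularly on $u\in\U$.

Let $\U'\supset\U^{\circ}$ be the open set where the Weierstrass surface has only rational double points, or equivalently, is birational to a $K3$ surface. Locally on $\U'$ these surfaces admit a simultaneous resolution after a finite base change (\cite{Ar}). As $\U'$ is normal, $\Per$ extends to a morphism $\Per\colon\U'\to\F(T_w)$.


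\section{Heegner divisors of small norm}\label{sec: Heegner}

\begin{definition}\label{admissible}
A number $\eta$ is \textit{admissible} for $w$ if $\eta>\mu$ and
\[ \eta+\rho_{\nu}<\begin{cases}4+4/\nu&\text{if some $w_i$ is a generator,}\\ 4+2/\nu&\text{otherwise.}\end{cases} \]
\end{definition}

For $\nu=4,5,6$ the upper bounds for $\eta$ are $\frac{35}{12}$, $2.59$, $\frac{85}{36}$ in the first case, and $\frac{29}{12}$, $2.19$, $\frac{73}{36}$ in the second. By \eqref{mu} the lower bound holds whenever $\eta>3/4$.

\begin{theorem}\label{Heegner}
Every Heegner divisor of $\F(T_w)$ of admissible norm is unirational.
\end{theorem}

The lower bound is used in Section \ref{ssec: image} to show that the divisor comes from $\U'$. The upper bound is used in Section \ref{ssec: param} to parametrize it.

\subsection{The image of the period map}\label{ssec: image}

\begin{proposition}\label{image}
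If $H$ is a Heegner divisor of norm $\eta>\mu$, then a very general point $\omega$ of $H$ lies in $\Per(\U')$.
\end{proposition}

\begin{proof}
As $\Per$ is dominant, there is a meromorphic arc $u(s)$, lying in $\U^{\circ}$ for $s\ne0$, whose period tends to $\omega$ as $s\to0$. We allow finite base changes in $s$. The pairs $(G_2,G_3)$ defining surfaces with only rational double points have a geometric quotient by $\mathrm{GL}_2$ (\cite{Mi}). By the Torelli theorem and the surjectivity of the period map, this quotient is the modular variety of the even unimodular lattice of signature $(2,18)$, to which $\F(T_w)$ maps. So after transforming $u(s)$ by an arc in $\mathrm{GL}_2$, the Weierstrass surfaces extend over $s=0$ with only rational double points. Let $X_0$ be the central fiber of a simultaneous resolution, and $E_0$ the generic fiber of its elliptic fibration. The lattice $M$ specializes to a primitive sublattice of $NS(X_0)$, and the period of $X_0$ is $\omega$.

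We claim that the specializations $S_j^0\in E_0$ of the $S_j$ are distinct. Let $W_0\supset W$ be the lattice $(F^{\perp}/\Z F)(-1)$ of $X_0$. As $\omega$ is very general in $H$, the component orthogonal to $W$ of any vector in $W_0\setminus W$ has norm at least $\eta$. Suppose that $S_j^0=S_l^0$ with $j\ne l$. Then the norm $4$ vector $\sigma=S_j-S_l$ is vertical on $X_0$, and so lies in the root lattice of $W_0$. A non-zero vector of a root lattice is not minuscule. Hence there is a root $\zeta$ with $(\zeta,\sigma)\geq2$, and equality holds by the Cauchy-Schwarz inequality. Then $\sigma-\zeta$ is also a root. The roots of $W$ lie in $R$ by Propositions \ref{construction} and \ref{period}, while $\sigma\notin R$. Hence $\zeta\notin W$.

Now $2\zeta-\sigma$ has norm $4$, and its component orthogonal to $W$ has norm at least $4\eta$. Let $d_i$ be the number of nodes between $S_j$ and $S_l$ in the $i$-th fiber. Up to an additive constant, the component of $2\zeta-\sigma$ in $A_{N_i-1}\otimes\Q$ has $d_i$ odd entries and $N_i-d_i$ even entries. So its norm is at least $d_i(N_i-d_i)/N_i$. We obtain
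\[ 4\eta\leq4-\sum_i\frac{d_i(N_i-d_i)}{N_i}=\hgt(\sigma)\leq4\mu, \]
contrary to the assumption. This proves the claim.

We now rescale by powers of $s$, which does not change the period. First we arrange that the $\ell_i(s)$ have non-zero limits. Next we arrange that $x_1$ and $x_2$ specialize to non-zero rational functions on $E_0$. Finally we arrange that $(c(s),q(s))$ has a non-zero limit. On $E_0$ we then have
\[ q(0)+\sum_ju_j(0)x^{m_j}=0,\qquad\operatorname{div}(x^m)=\sum_j\langle n_j,m\rangle S_j^0. \]
By \eqref{normals} and the claim, $S_j^0$ is a pole of $x^{m_j}$ and $x^{m_{j+1}}$, and of no other $x^{m_l}$. Thus $c_j(0)=0$ if and only if $c_{j+1}(0)=0$. If all $c_j(0)$ vanished, so would $q(0)$. Hence none vanishes, and $u(0)\in\U$.

The functions $x_1,x_2$ define a morphism $E_0\to E_{u(0)}$ under which each toric boundary divisor pulls back to one reduced point. The curve $E_{u(0)}$ has degree one on each boundary divisor, and the boundary supports an ample divisor. So this morphism is birational onto $E_{u(0)}$, and is an isomorphism because the arithmetic genus is one. The Weierstrass surface of $u(0)$ is therefore birational to $X_0$. Thus $u(0)\in\U'$, and $\Per(u(0))=\omega$ by continuity.
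\end{proof}

\subsection{Surfaces with a section of small degree}\label{ssec: param}

The \textit{type} of a section $Q$ consists of the numbers $\varepsilon_j$ and the lattice points $v_i\in\partial P_i$ indexing the components met by $Q$.

\begin{proposition}\label{parametrize}
Fix a type as in Lemma \ref{reduction}. In case $({\rm ii})$ assume that some $w_i$ is a generator. Then the set of $u\in\U^{\circ}$ such that $X_u$ has a section of this type is a finite union of images of rational varieties.
\end{proposition}

\begin{proof}
We may assume that the set is non-empty. Given such a section $Q$, let $g_j$ be a binary form of degree $\varepsilon_j$ defining $Q\cap S_j$. Then
\begin{equation}\label{open condition}
\text{the $g_j$ are pairwise coprime, and $\ell_i\nmid g_j$ unless $v_i=p_{ij}$.}
\end{equation}
By Proposition \ref{construction} and \eqref{divisor}, the restriction of $x^m$ to $Q$ is
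\begin{equation}\label{section}
x_0^m\prod_i\ell_i^{\langle v_i,m\rangle}\prod_jg_j^{\langle n_j,m\rangle}
\end{equation}
for a constant $x_0\in(\C^{\times})^2$. In particular this expression has degree $0$.

Conversely, take any $(\ell,g,c,x_0)$ satisfying the open condition \eqref{open condition}. Let $\hat u_j$ be the result of substituting \eqref{section} in $u_jx^{m_j}$. We are forced to put $q=-\sum\hat u_j$. If this has no pole and the resulting $u$ lies in $\U^{\circ}$, then \eqref{section} defines a section of the given type. So it suffices to show that the locus where $q$ has no pole is a finite union of rational varieties.

The exponent of $\ell_i$ in $\hat u_j$ is $\hat b_{ij}=b_{ij}+\langle v_i,m_j\rangle\geq0$, and $\hat b_{ij}=\hat b_{i,j+1}=0$ when $v_i=p_{ij}$. Hence poles occur only at the roots of the $g_j$. By \eqref{normals} and \eqref{open condition}, near the roots of $g_j$ the terms $\hat u_j$ and $\hat u_{j+1}$ are unit multiples of $1/g_j$, and the other terms are regular. Write $\hat u_j/\hat u_{j+1}=\gamma_j\psi_j$. Here $\gamma_j=c_jc_{j+1}^{-1}x_0^{m_j-m_{j+1}}$, and $\psi_j$ is a Laurent monomial of degree $0$ in the $\ell_i$ and the $g_l$, whose factors are prime to $g_j$. Our equations are
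\begin{equation}\label{binomial}
\gamma_j\psi_j\equiv-1\mod g_j\qquad(\varepsilon_j>0).
\end{equation}
The $\gamma_j$ are subject only to $\prod\gamma_j=1$, and $(c,x_0)\mapsto(\gamma_j)$ is a trivial torus bundle.

Consider case (i). Some $\gamma_j$ does not occur in \eqref{binomial}, so the others are independent variables. If $\varepsilon_j=1$, the $j$-th equation simply determines $\gamma_j$. If $\varepsilon_j=2$, it determines $\gamma_j$ and also says that $\psi_j$ is trivial in the group $G=\mathcal{O}_{\{g_j=0\}}^{\times}/\C^{\times}$. This happens for at most one $j$. Using $\mathrm{GL}_2$, we may then fix $g_j$ to be one of two normal forms, for which $G$ is $\mathbb{G}_m$ or $\mathbb{G}_a$. All factors of $\psi_j$ are linear, and the linear forms prime to $g_j$, taken up to scalar, form a $G$-torsor. The remaining condition thus defines an algebraic subgroup of a power of $G$. Its components are rational.

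Consider case (ii), and let $s_j$ be the root of $g_j$. The equations determine all $\gamma_j$, and leave the single condition $\prod_j\psi_j(s_j)=(-1)^{\nu}$. Let $w_i$ be a generator. The effective invariant divisor $\sum_j\hat b_{ij}D_j$ of class $w_i$ is a fiber of a conic bundle or the pullback of a coordinate line. So it is a reduced chain, which is not the whole boundary. The exponent $\hat b_{ij}-\hat b_{i,j+1}$ of $\ell_i$ in $\psi_j$ is therefore $1$ for one index $j$, $-1$ for another index $j'$, and $0$ otherwise. The condition reads $\ell_i(s_j)=\psi\cdot\ell_i(s_{j'})$ with $\psi$ independent of $\ell_i$. Since $s_j\ne s_{j'}$, this is a non-trivial linear equation for $\ell_i$, and it defines a rational variety.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Heegner}]
Let $H$ be a Heegner divisor of admissible norm $\eta$. By Proposition \ref{image}, some component $Z$ of $\Per^{-1}(H)\subset\U'$ dominates $H$. It is a divisor because $H$ is $\Q$-Cartier. If $Z$ does not meet $\U^{\circ}$, its closure is a component of $\U\setminus\U^{\circ}$, which is unirational by Proposition \ref{construction}.

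Otherwise, let $u\in Z$ be very general. Then $NS(X_u)/M\simeq\Z$ is generated by a section $Q$ with $\eta(Q)=\eta$. We choose $Q$ of minimal degree among its translates. By Lemma \ref{degree bound} and admissibility, we have $\deg Q\leq\nu$, and $\deg Q<\nu$ if no $w_i$ is a generator. By Lemma \ref{reduction}, Proposition \ref{parametrize} applies to the type of $Q$. There are only finitely many such types, so one of them occurs on a dense subset of $Z$.

The type of a section determines its projection to $M\otimes\Q$. Hence every section of this type has $\eta(Q)=\eta>0$. By Proposition \ref{period}, the corresponding subset of $\U^{\circ}$ is not dense. So the divisor $Z$ is birational to a component of its closure, and is unirational.
\end{proof}

\subsection{A numerical criterion}

Suppose that $\nu+k=r+7$ with $0\leq r\leq2$. Write $\Delta=2^r\theta$, and suppose that
\[ V_w\simeq\langle2\rangle^r\oplus\langle2\delta,2\delta\theta\rangle\quad\text{over }\Q. \]
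We shall only use $k=3$ and $k=4$. For $k=3$ this means that $\theta=\det L$ and $L\simeq\langle\delta,\delta\theta\rangle$ over $\Q$. For $k=4$ it means that $\theta=\frac14\det L$ and $L\simeq\langle1,\delta,\delta\theta\rangle$ over $\Q$. Given $(d,a)$, we put $\theta'=\theta$ if $a=0$, and $\theta'=4\theta$ if $a>0$.

\begin{proposition}\label{criterion}
The variety $\F_r(d,a)$ is unirational if the following conditions hold.
\begin{enumerate}
\item There are integers $x$ and $0\leq\kappa\leq r$ such that $x^2+\kappa d+\theta'\equiv0\bmod4d$ and such that $y=\frac{x}{2d}v+\frac12\sum_{i>r-\kappa}e_i$ lies in $J_r(d,a)^{\vee}$.
\item The number $d\delta$ is a norm from $\Q(\sqrt{-\theta})$.
\item The number $\eta=2d/\theta'$ is admissible, and either $2\eta\notin\Z$ or $\eta=2$.
\item No even lattice of signature $(2,r+4)$ has determinant $\pm\Delta/4$.
\item If $p$ is an odd prime with $p^2\mid\Delta$, then $V_w\simeq\langle2\rangle^r\oplus B$ over $\Z_p$, where $B$ is the binary form of determinant $\theta'$ whose Gram matrix has first row $(2d,x)$.
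\end{enumerate}
\end{proposition}

\begin{proof}
Let $y'$ be a vector of norm $1/\eta$ orthogonal to $J=J_r(d,a)$, and put $J'=J+\Z(y+y')$. By (1) this is an even lattice. Its determinant is $\det J/\eta=\Delta$. Over $\Z[\frac12]$ it is $\langle2\rangle^r\oplus B$, and over $\Q$ it is $\langle2\rangle^r\oplus\langle2d,2d\theta\rangle$, which is isometric to $V_w$ by (2). By (4), (5) and Propositions \ref{genus} and \ref{period}, we have $U^2\oplus J'(-1)\simeq T_w$. The vector $\lambda=\eta y'$ is primitive in $T_w^{\vee}$, has norm $-\eta$, and has orthogonal complement $T_r(d,a)$. We conclude by (3), Theorem \ref{Heegner} and Lemma \ref{stabilizer}.
\end{proof}

In the next three sections we list decompositions $w$ together with solutions $(d,x,\kappa)$ of (1), omitting $\kappa$ when it is $0$. The values of $\theta$ and $\delta$ are read off from the numbers $w_i\cdot w_{i'}$. Three remarks apply to all the tables.

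First, the condition on $y$ is empty if $a=0$. If $a>0$, it says that $x$ has the parity of the number of indices $i$ with $r-\kappa<i\leq a$.

Secondly, the absolute value of the determinant of an even lattice of signature $(2,r+4)$ is $\equiv0,3\bmod4$ if $r=0$, even if $r=1$, and $\equiv0,1\bmod4$ if $r=2$. This gives (4) in every case.

Thirdly, for $\theta=19,23,31$ the field $\Q(\sqrt{-\theta})$ has odd class number. So a positive integer is a norm as soon as the inert primes divide it to even order. For these $\theta$ we always have $\delta=1$, and no odd prime factor of $d$ is inert, by (1). The prime $2$ is inert only for $\theta=19$, where the only even entry is $d=20$. Thus (2) has to be checked only for the other values of $\theta$.


\section{The case $r=0$}\label{sec: r=0}

\begin{theorem}\label{r=0}
The variety $\F_0(d,0)$ is unirational for $d=13$, $17$, $19$, $21$, $23$, $29$, $31$, $37$, $41$, $47$.
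\end{theorem}

\begin{proof}
We apply Proposition \ref{criterion} with $\nu=4$ and the following data.
\[
\begin{array}{c|c|l|l}
\theta&\delta&w&(d,x)\\ \hline
19&1&3h+f_1,\ f_1,\ h&(17,7),\ (23,21)\\
24&5&2h+2f_1,\ h,\ h&(21,12),\ (29,18)\\
31&1&2h+f_1,\ h+f_1,\ h&(19,11),\ (31,31),\ (41,25)\\
40&2&h+f_1,\ h+f_1,\ 2h&(13,8),\ (37,16),\ (47,30)
\end{array}
\]
Condition (2) follows from $105=9^2+24$, $145=11^2+24$, $26=4^2+10$, $74=8^2+10$ and $94=2^2+10\cdot3^2$. Condition (3) is immediate except for $d=13$, where $\eta=13/20$. For $\theta=40$ we have $\hgt(h)=4/15$, and the differences $S_j-S_l$ are $\pm h$, $\pm2h$, $\pm3h$. Thus $\mu=3/5<\eta$. Condition (5) is empty.
\end{proof}

By \cite[Theorem 1.5]{GH1}, the space $\mathcal{A}_t^{\ast}$ is the quotient of the period domain of $T_0(t,0)=U^2\oplus\langle-2t\rangle$ by the full orthogonal group. It is dominated by $\F_0(t,0)$, and Theorem \ref{by-product} follows.


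\section{The case $r=1$}\label{sec: r=1}

\begin{theorem}\label{r=1}
The variety $\F_1(d,0)$ is unirational for $3\leq d\leq32$, and $\F_1(d,1)$ is unirational for $d\leq95$.
\end{theorem}

\begin{proof}
We use the following decompositions.
\[
\begin{array}{c|c|c|l}
\theta&\delta&\nu&w\\ \hline
15&1&5&2h+f_1+f_2,\ f_1,\ f_2\\
19&1&5&h+2f_1+f_2,\ f_2,\ h\\
21&3&4&2h+f_1,\ f_1,\ h,\ h\\
23&1&5&2h+f_1,\ f_1+f_2,\ f_2\\
26&5&5&h+f_1+f_2,\ f_1+f_2,\ h\\
27&1&5&h+2f_1,\ h+f_2,\ f_2\\
30&1&4&h+f_1,\ h+f_1,\ h,\ h\\
31&1&5&2f_1+f_2,\ h+f_2,\ h\\
33&7&5&h+f_1,\ h+f_2,\ f_1+f_2
\end{array}
\]
The solutions of (1) are as follows.
\[
\begin{array}{c|l|l}
\theta&a=0&a=1\\ \hline
15&(10,5),\ (15,15)&(51,12)\\
19&(11,5),\ (17,7)&(43,28),\ (55,12),\ (83,16)\\
21& &(75,54)\\
23&(9,7),\ (12,5),\ (13,9),\ (16,13),&(39,8),\ (47,40),\\
&(18,7),\ (23,23),\ (24,13),&(59,12),\ (87,16)\\
&(26,9),\ (27,25),\ (29,21)&\\
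26&(21,11,1)&(63,20)\\
27& &(91,16)\\
30&(30,30,1)&(79,14)\\
31&(14,5),\ (19,11),\ (20,7),\ (25,13),&(67,12),\ (71,36),\ (95,16)\\
&(28,9),\ (31,31),\ (32,15),\ (35,23)&\\
33&(22,11,1)&
\end{array}
\]
Condition (2) is clear when $d\delta$ is $\theta$ or a square. In the other cases it follows from
\begin{gather*}
40=5^2+15,\quad51=6^2+15,\quad105=1+26\cdot2^2,\quad35=3^2+26,\\
91=8^2+27,\quad79=7^2+30,\quad154=11^2+33.
\end{gather*}
All values of $\eta$ lie between $18/23>3/4$ and $58/23<2.59$, and none is $1$, $3/2$ or $5/2$. The only decomposition without a generator is the last one, for which $\eta=4/3$. This gives (3). Condition (5) concerns only $\theta=27$ and $p=3$. There $L$ represents $4$, and $91\equiv1\bmod3$, so that $L(2)$ and $B$ are both $\langle2,54\rangle$ over $\Z_3$.

Proposition \ref{criterion} now gives the unirationality of $\F_1(d,0)$ for $9\leq d\leq32$ and $d=35$, and that of $\F_1(d,1)$ for $39\leq d\leq95$. The other cases follow from Proposition \ref{isogeny}.
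\end{proof}


\section{The case $r=2$}\label{sec: r=2}

\begin{theorem}\label{r=2}
The variety $\F_2(d,0)$ is unirational for $d\leq27$, $d\ne25$. The varieties $\F_2(d,1)$ and $\F_2(d,2)$ are unirational for $d\leq63$.
\end{theorem}

\begin{proof}
We use the following decompositions.
\[
\begin{array}{c|c|c|l}
\theta&\delta&\nu&w\\ \hline
14&1&5&2h+f_1,\ f_1,\ f_2,\ f_2\\
15&1&6&h+h'+f_1,\ f_2,\ f_3\\
18&1&5&h+2f_1,\ h,\ f_2,\ f_2\\
19&1&6&h+f_1+f_2,\ h',\ f_3\\
89/4&19&5&f_1+f_2,\ h+f_1,\ f_2,\ h\\
23&1&6&2f_1+f_2,\ f_2+f_3,\ f_3\\
26&5&6&h'+f_1,\ f_2+f_3,\ h\\
27&6&6&f_2+f_3,\ f_1+f_3,\ f_1+f_2
\end{array}
\]
The solutions of (1) are as follows.
\[
\begin{array}{c|l|l|l}
\theta&a=0&a=1&a=2\\ \hline
14&(14,14,1)& &(30,8),\ (50,12)\\
15&(10,5),\ (15,15)&(31,8),\ (51,12)&(34,22)\\
18&(22,20,1)& &\\
19&(7,3),\ (11,5),\ (17,7),&(35,8),\ (43,28),&\\
&(19,19),\ (20,11,1)&(55,12)&\\
89/4& &(63,10,1)&(38,5,1),\ (46,7,1)\\
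23&(8,3),\ (9,7),\ (12,5),&(39,8),\ (47,40),&(54,50),\ (58,42),\\
&(13,9),\ (16,13),\ (18,7),&(59,12)&(62,30)\\
&(23,23),\ (24,13),& &\\
&(26,9),\ (27,25)& &\\
26&(21,11,1)& &\\
27& & &(42,12,2)
\end{array}
\]
For (2) we use the identities of Section \ref{sec: r=1}, together with
\begin{gather*}
30=4^2+14,\quad50=6^2+14,\quad31=4^2+15,\quad136=11^2+15,\\
22=2^2+18,\quad252=15^2+27,\quad2\cdot7^2=3^2+89,\\
23\cdot19=9^2+89\cdot2^2,\quad7\cdot19\cdot15^2=(4^2+89)(14^2+89).
\end{gather*}

We check (3). No value of $\eta$ is $1$, $3/2$ or $5/2$. The largest values are $22/9<2.59$ for $\nu=5$ and $54/23<85/36$ for $\nu=6$. The only decomposition without a generator is the last one, for which $\eta=7/9$. We have $\eta>3/4$ except for $d=7$ and $d=8$, where $\eta=14/19$ and $16/23$. In these cases $(N_i)=(7,3,2)$ and $(6,4,2)$. By \eqref{height}, the largest height of a $(-1)$-curve is $2+\frac13+\frac12$ and $2+\frac14+\frac12$ respectively. Hence $\mu=17/24$ and $11/16$, and $\mu<\eta$ in both cases.

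Condition (5) concerns only $p=3$ and $\theta=18,27$. For $\theta=18$, we have $L\simeq\langle4,4,9/2\rangle$ over $\Z_3$ and $22\equiv1\bmod3$, so both sides are $\langle2,2,2,36\rangle$. For $\theta=27$, we have over $\Z_3$
\[ B=\begin{pmatrix}84&12\\12&3\end{pmatrix}\simeq\langle3,36\rangle\simeq\langle12,9\rangle\simeq\begin{pmatrix}12&-6\\-6&12\end{pmatrix}=L(2). \]

Thus Proposition \ref{criterion} covers $7\leq d\leq27$, $d\ne25$ for $a=0$, and $30\leq d\leq63$ for $a=1,2$. The other cases follow from Proposition \ref{isogeny}.
\end{proof}


\section{Moduli of hyperk\"ahler manifolds}\label{sec: HK}

The Beauville-Bogomolov lattice is $\Lambda=U^3\oplus\langle-2\rangle^2$ for the OG6 type, and $\Lambda=U^3\oplus\langle-2n-2\rangle$ for the type $\Kum_n$. Let $\mathrm{O}(\Lambda)^+$ be the group of isometries preserving the orientation of positive $3$-planes. We use the following known results.

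\begin{theorem}\label{Torelli}
$({\rm i})$ {\rm(\cite{Ve}, \cite{Mar1}, \cite{GHS})} A component of the moduli space of polarized pairs $(X,\xi)$ is a Zariski open set of $\Gamma\backslash\Omega^+_{\xi^{\perp}}$, where $\Gamma$ is the stabilizer of $\xi$ in the monodromy group.

$({\rm ii})$ {\rm(\cite{MR})} For the OG6 type the monodromy group is $\mathrm{O}(\Lambda)^+$.

$({\rm iii})$ {\rm(\cite{Mar2}, \cite{Mo})} For the type $\Kum_n$ it consists of the $g\in\mathrm{O}(\Lambda)^+$ which act on $\Lambda^{\vee}/\Lambda$ by a sign $\chi(g)$ with $\chi(g)\det(g)=1$.
\end{theorem}

The moduli spaces in Theorem \ref{main} are irreducible (see \cite{BBFW}).

\begin{proposition}\label{dominate}
There are dominant rational maps
\[ \F_2(d,a)\dashrightarrow\mathcal{M}^{\gamma}_{\OG,2d},\qquad\F_1(n+1,\gamma-1)\dashrightarrow\mathcal{M}^{\gamma}_{\Kum_n,2}, \]
where $a=0$ if $\gamma=1$, and $a\equiv-d\bmod4$ if $\gamma=2$.
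\end{proposition}

\begin{proof}
This is essentially contained in \cite{BBFW}; we include the short argument. By Eichler's criterion, the $\mathrm{O}(\Lambda)$-orbit of $\xi$ is determined by its norm and the class of $\xi/\gamma$ in $\Lambda^{\vee}/\Lambda$. If $\gamma=1$, we may take $\xi$ in a summand $U$. Then $\xi^{\perp}$ is $T_2(d,0)$ or $T_1(n+1,0)$.

Let $\gamma=2$. Let $b,b'$ be the standard basis of a summand $U$, and let $z_1,z_2$, respectively $z$, be the basis of the last summand of $\Lambda$. For the OG6 type we may take $\xi=2(b+tb')+z_1+\dots+z_a$ with $d=4t-a$. Then $\xi^{\perp}$ is generated by $U^2$, the vector $b-tb'$, and the orthogonal roots $e_i=b'+z_i$ for $i\leq a$ and $e_i=z_i$ for $i>a$. Putting $v=2(b-tb')+e_1+\dots+e_a$, we recognize $T_2(d,a)$. For the Kummer type we may take $\xi=2(b+tb')+z$ with $n+1=4t-1$. Putting $v=(n+1)b'+z$ and $e_1=2(b-tb')+v$, we recognize $T_1(n+1,1)$.

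Every $g\in\Ot(\xi^{\perp})^+$ extends to an element of $\mathrm{O}(\Lambda)^+$ which fixes $\xi$ and acts trivially on $\Lambda^{\vee}/\Lambda$. For the OG6 type this element lies in $\Gamma$. For the Kummer type, let $\iota$ be minus the reflection in the norm $2$ vector $\xi$. It lies in $\mathrm{O}(\Lambda)^+$, fixes $\xi$, acts trivially on $\Omega^+_{\xi^{\perp}}$, and has $\chi(\iota)=-1$ and $\det(\iota)=1$. Hence $g$ or $\iota g$ lies in $\Gamma$. In both cases $\F(\xi^{\perp})$ maps onto $\Gamma\backslash\Omega^+_{\xi^{\perp}}$.
\end{proof}

Theorem \ref{main} follows from Proposition \ref{dominate} and Theorems \ref{r=1} and \ref{r=2}.


\end{document}
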